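\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QAut}{G_{aut}^+(\Gamma)}

\title[Quantum symmetries fix the sum of the edges]{Quantum symmetries fix the sum of the edges:\\ a short proof of the Schmidt--Weber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Weber proved that Banica's quantum automorphism group of a finite directed graph without multiple edges acts maximally on the graph $C^*$-algebra. We give a short, self-contained proof of the full theorem. The graph algebra is generated by the vertex projections and the sum $S$ of all edge generators, and the action fixes $S$. The action axioms therefore reduce to the vertices, and maximality follows by counting the edges.
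\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\Gamma=(V,E)$ be a finite directed graph without multiple edges, so $V=\{1,\dots,n\}$ and $E\subseteq V\times V$. The edge $(k,l)$ has source $k$ and range $l$. Loops, sinks, sources and isolated vertices are allowed. Let $\eps$ be the adjacency matrix and $d_k=\sum_l\eps_{kl}$ the out-degree of $k$. Unless otherwise indicated, indices run over $V$.

The graph algebra $B=C^*(\Gamma)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $p_k$ and elements $s_{kl}$ subject to
\begin{equation}\label{CK}\tag{CK}
s_{kl}^*s_{kl}=\eps_{kl}\,p_l,\qquad\qquad d_k\sum_l s_{kl}s_{kl}^*=d_k\,p_k .
\end{equation}
This is the usual definition. The first relation makes $s_{kl}$ a partial isometry, which is zero if $(k,l)\notin E$, and the factor $d_k$ makes the second relation void at sinks.

A \emph{partition of unity} is a finite family of projections with sum $1$; its members are automatically orthogonal. A square matrix $u$ over a unital $C^*$-algebra is \emph{magic} if all its rows and columns are partitions of unity. In that case $u^t=u^*=u^{-1}$.

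A \emph{compact matrix quantum group} $G=(C(G),u)$ \cite{Wo} is a unital $C^*$-algebra generated by the entries of a matrix $u$, with $u$ and $u^t$ invertible, such that $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ defines a unital $*$-homomorphism. We write $G\subseteq H$ if there is a surjective $*$-homomorphism $C(H)\to C(G)$ sending generators to the corresponding generators. A \emph{left action} of $G$ on $B$ is a unital $*$-homomorphism $\alpha\colon B\to C(G)\otimes B$ such that
\[
(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha
\qquad\text{and}\qquad
\overline{\operatorname{span}}\ \alpha(B)(C(G)\otimes1)=C(G)\otimes B .
\]
For a \emph{right action}, $\Delta$ is replaced by $F\circ\Delta$, where $F$ is the flip. Banica's quantum automorphism group $\QAut$ \cite{Ba} is given by the universal $C^*$-algebra generated by the entries of an $n\times n$ magic matrix $u$ with $u\eps=\eps u$.

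\begin{theorem}[Schmidt--Weber \cite{SW}]
For a compact matrix quantum group $G=(C(G),u)$ with $u$ of size $n$, consider the following formulas, where $i\in V$ on the left and $(i,j)\in E$ on the right:
\begin{align*}
\alpha(p_i)&=\sum_k u_{ik}\otimes p_k, &
\alpha(s_{ij})&=\sum_{(k,l)\in E}u_{ik}u_{jl}\otimes s_{kl},\\
\beta(p_i)&=\sum_k u_{ki}\otimes p_k, &
\beta(s_{ij})&=\sum_{(k,l)\in E}u_{ki}u_{lj}\otimes s_{kl}.
\end{align*}
\begin{enumerate}
\item[(a)] For $G=\QAut$ they define a left action $\alpha$ and a right action $\beta$ on $C^*(\Gamma)$.
\item[(b)] If they define actions of $G$ on $C^*(\Gamma)$, or merely unital $*$-homomorphisms, then $G\subseteq\QAut$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
We know of three approaches to this action.

\emph{Computation with edges.} The proof in \cite[Section 4]{SW} rests on a lemma of Fulton \cite[Lemma 3.1.1]{Fu}. It converts $u\eps=\eps u$ into the relations $u_{ik}u_{jl}=0$ whenever exactly one of $(i,j)$ and $(k,l)$ is an edge. The relations \eqref{CK}, the density condition and maximality are then each obtained by expanding multiple sums over edges, with products of four entries of $u$ as coefficients. Goswami and Hossain \cite[Theorem 5.2]{GH} extend the action to multigraphs by similar arguments. Faro\ss{} \cite{Fa} has a version for hypergraphs, which for directed graphs concerns Bichon's smaller quantum group. The papers \cite{JM,JS} refer back to \cite{SW} for the proof, and the recent paper \cite{KM} quotes the action from \cite{JM}.

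\emph{Correspondences.} Bhattacharjee and Joardar \cite{BJ} recover the action from a general theorem that lifts compact quantum group actions from equivariant $C^*$-correspondences to Pimsner algebras. This route needs the lifting theorem, the identification of $C^*(\Gamma)$ with a Pimsner algebra, and a verification that the graph correspondence is equivariant.

\emph{Cuntz--Krieger generators.} Brannan, Eifler, Voigt and Weber \cite{BEVW} show that quantum symmetries of a quantum graph act on its quantum Cuntz--Krieger algebra. For a classical graph this is a free version of the Cuntz--Krieger algebra $\mathcal O_\eps$, with generators indexed by vertices. To deduce (a), one must descend to $\mathcal O_\eps$ and identify that algebra with $C^*(\Gamma)$. This identification fails when there are sinks, and (b) needs a separate argument.

\subsection*{What is new}
Our contribution is the proof. Put $S=\sum_{k,l}s_{kl}$. We observe that the formula for $\alpha$ on edges factors, and that $S$ is fixed:
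\[
\alpha(s_{ij})=\alpha(p_i)\,(1\otimes S)\,\alpha(p_j),\qquad\qquad \alpha(S)=1\otimes S .
\]
To our knowledge this has not been used before to prove the theorem. It simplifies each part of the argument.
\begin{itemize}
\item The first relation in \eqref{CK} comes from compressing the equation $u\eps=\eps u$ by a projection. Fulton's relations are never used, in either direction.
\item Coassociativity and density require no computation on edges.
\item Maximality becomes the remark that the entries of $u\eps-\eps u$ are positive and add up to $|E|-|E|=0$.
\end{itemize}
No product of more than two entries of $u$ is ever expanded. We need no second presentation of $C^*(\Gamma)$, no Hilbert modules and no separate treatment of sinks or sources. The proof, which is Sections \ref{sec:S} and \ref{sec:proof}, uses only the definitions above and elementary $C^*$-algebra.

The element $S$ itself is familiar. A normalised version is the isometry in Exel's crossed product description of Cuntz--Krieger algebras \cite{Ex}. It also corresponds to the edge indicator of \cite[Section 2]{BHINW}, where the middle identity of \eqref{S} below appears in Hilbert module form. The computations involving only vertices go back to Wang \cite{Wa} and also occur in \cite{SW}. The degree identity in Step 1 is well known \cite{Fu}, and positivity is also the tool for maximality in \cite{SW}.

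\section{The sum of the edges}\label{sec:S}

We recall three standard facts about $B$, with their reasons.
\begin{itemize}
\item For an edge $(k,l)$, the partial isometry $s_{kl}$ has initial projection $p_l$ and final projection below $p_k$. So $s_{kl}=p_ks_{kl}p_l$, and $\sum_kp_k$ is the unit of $B$.
\item For fixed $k$, the projections $s_{kl}s_{kl}^*$ add up to a projection and hence are orthogonal. So $s_{kl}^*s_{kl'}=0$ for $l\ne l'$.
\item Every $p_k$ is nonzero. Indeed, \eqref{CK} can be realised on $\bigoplus_kH_k$ with $H_k=\ell^2(\mathbb N)$. Let $p_k$ project onto $H_k$. If $d_k>0$, split $H_k$ into infinite-dimensional summands, one for each edge $(k,l)$, and let $s_{kl}$ map $H_l$ unitarily onto that summand.
\end{itemize}
Let $S=\sum_{k,l}s_{kl}$. Then $p_kS=\sum_ls_{kl}$, and the first two facts together with \eqref{CK} give
\begin{equation}\label{S}
p_kSp_l=s_{kl},\qquad S^*p_kS=\sum_l\eps_{kl}\,p_l,\qquad d_k\,p_kSS^*p_k=d_k\,p_k .
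\end{equation}
For the last identity, insert $1=\sum_lp_l$ between $S$ and $S^*$. By the first identity, $S$ and the $p_k$ generate $B$.

Now let $u$ be any $n\times n$ matrix over a unital $C^*$-algebra $A$. Regard $A$ and $B$ as commuting subalgebras of $A\otimes B$, writing $ab$ for $a\otimes b$. Put
\[
P_i=\sum_k u_{ik}\,p_k,\qquad\qquad S_{ij}=P_iSP_j=\sum_{k,l}u_{ik}u_{jl}\,s_{kl}.
\]
The formulas for $\alpha$ thus read $\alpha(p_i)=P_i$ and $\alpha(s_{ij})=S_{ij}$ for $(i,j)\in E$. By \eqref{S} and the definition of $P_j$,
\begin{equation}\label{key}
S^*P_iS=\sum_l(u\eps)_{il}\,p_l,\qquad\qquad \sum_j\eps_{ij}P_j=\sum_l(\eps u)_{il}\,p_l .
\end{equation}
Both halves of the theorem come from comparing these two elements.

\section{Proof of the theorem}\label{sec:proof}

In Steps 1--3 we take $A=C(\QAut)$, so $u$ is magic and $u\eps=\eps u$.

\subsection*{Step 1: $\alpha$ exists and fixes $S$}
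The $P_i$ form a partition of unity, because the $p_k$ and each column of $u$ do. By \eqref{key} we have $S^*P_iS=\sum_j\eps_{ij}P_j$, so
\[
S_{ij}^*S_{ij}=P_j(S^*P_iS)P_j=\eps_{ij}P_j .
\]
Summing the $i$th row of $\eps u=u\eps$ gives $d_i1=\sum_kd_ku_{ik}$, and multiplying by $u_{ik}$ gives $d_iu_{ik}=d_ku_{ik}$. Using the orthogonality of the $i$th row of $u$ and then \eqref{S}, we get
\[
d_i\sum_jS_{ij}S_{ij}^*=d_i\,P_iSS^*P_i=\sum_k u_{ik}\,d_k\,p_kSS^*p_k=\sum_ku_{ik}\,d_k\,p_k=d_iP_i .
\]
So the $P_i$ and $S_{ij}$ satisfy \eqref{CK}, and the universal property of $B$ yields the unital $*$-homomorphism $\alpha$. Moreover,
\[
\alpha(S)=\sum_{i,j}P_iSP_j=S .
\]

\subsection*{Step 2: $\alpha$ is a left action}
The $*$-homomorphisms $(\Delta\otimes\id)\alpha$ and $(\id\otimes\alpha)\alpha$ both send $S$ to $1\otimes1\otimes S$ and $p_i$ to $\sum_{j,k}u_{ij}\otimes u_{jk}\otimes p_k$. Hence they are equal.

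Let $X$ be the closed span of the elements $\alpha(b)a$ with $b\in B$ and $a\in A$. Since $\alpha(S)=S$ and $\sum_iP_iu_{ik}=\sum_iu_{ik}p_k=p_k$, we have
\[
\alpha(b)a\,S=\alpha(bS)a,\qquad \alpha(b)a\,S^*=\alpha(bS^*)a,\qquad \alpha(b)a\,p_k=\sum_i\alpha(bp_i)\,u_{ik}a .
\]
So $X$ is stable under right multiplication by $S$, $S^*$ and the $p_k$, and clearly also by $A$. It is therefore a closed right ideal containing $1$, and $X=A\otimes B$.

\subsection*{Step 3: $\beta$ is a right action}
The formulas for $\beta$ are those for $\alpha$ with $u$ replaced by $v=u^t$. The matrix $v$ is magic, it commutes with $\eps$ because $v=u^{-1}$, and $F\Delta(v_{ij})=\sum_kv_{ik}\otimes v_{kj}$. So Steps 1 and 2 apply to $(v,F\circ\Delta)$ in place of $(u,\Delta)$. This proves (a).

\subsection*{Step 4: maximality}
Let $G$ be as in (b) and take $A=C(G)$. Since the $p_k$ are nonzero, the unital $*$-homomorphism $A^n\to A\otimes B$, $(a_k)\mapsto\sum_ka_kp_k$, is injective. Equations and inequalities between such sums can therefore be read coefficientwise. The $P_i=\alpha(p_i)$ form a partition of unity, so each column of $u$ does. The same argument for $\beta$ treats the rows. Thus $u$ is magic.

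Each $(u\eps)_{il}$ is a partial sum of the $i$th row of $u$, hence a projection. By \eqref{key}, $S^*P_iS$ is a projection too. For $(i,j)\in E$, applying $\alpha$ to $s_{ij}^*s_{ij}=p_j$ gives
\[
P_j(S^*P_iS)P_j=P_j,\qquad\text{that is,}\qquad P_j\le S^*P_iS .
\]
As the $P_j$ are orthogonal, it follows that $\sum_j\eps_{ij}P_j\le S^*P_iS$. By \eqref{key}, every entry of $u\eps-\eps u$ is positive. But the rows and columns of $u$ sum to $1$, so
\[
\sum_{i,l}(u\eps)_{il}=|E|\cdot1=\sum_{i,l}(\eps u)_{il}.
\]
Hence $u\eps=\eps u$. The universal property of $C(\QAut)$ now gives a $*$-homomorphism onto $C(G)$ sending generators to generators. This proves (b). \qed

\section{Two complements}

Neither of the following remarks is needed for the theorem.

\subsection*{A description without edge formulas}
Let $u$ be a magic matrix over any unital $C^*$-algebra $A$. Then $u\eps=\eps u$ if and only if $p_i\mapsto\sum_ku_{ik}\otimes p_k$ extends to a $*$-homomorphism $B\to A\otimes B$ with $S\mapsto1\otimes S$. One direction is Step 1. For the other, apply the homomorphism to the middle identity of \eqref{S} and use \eqref{key}. Thus $\QAut$ is the largest quantum permutation group whose action on the vertex projections extends to $C^*(\Gamma)$ so as to fix the sum of the edges.

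\subsection*{The map $\alpha$ alone suffices in (b)}
Step 4 used $\beta$ only to see that the rows of $u$ are partitions of unity. For a compact matrix quantum group this follows from the same property of the columns. This fact is essentially due to Wang \cite{Wa}. Here is a proof using the Haar state $h$ of \cite{Wo}, which satisfies $(\id\otimes h)\Delta(a)=h(a)1$.

Put $r_i=\sum_ku_{ik}$. Orthogonality in the columns gives $uu^*=\operatorname{diag}(r_i)$. So $r_i$ is positive and invertible, and $c_i=h(r_i)>0$. From $\Delta(r_i)=\sum_ku_{ik}\otimes r_k$ we get $\sum_kc_ku_{ik}=c_i1$. This says that $uCu^*=C$ for $C=\operatorname{diag}(c_i)$, and inverting gives $u^*C^{-1}u=C^{-1}$. Thus $\sum_jc_j^{-1}u_{jk}u_{jl}=0$ for $k\neq l$. Multiplying on the left by $u_{ik}$ gives $u_{ik}u_{il}=0$. So $r_i$ is an invertible projection, and $r_i=1$.

\begin{thebibliography}{99}

\bibitem{Ba} T. Banica, \emph{Quantum automorphism groups of homogeneous graphs}, J. Funct. Anal. 224 (2005), 243--280.

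\bibitem{BJ} S. Bhattacharjee and S. Joardar, \emph{Equivariant $C^*$-correspondences and compact quantum group actions on Pimsner algebras}, Canad. J. Math., doi:10.4153/S0008414X23000810; arXiv:2209.04708.

\bibitem{BEVW} M. Brannan, K. Eifler, C. Voigt and M. Weber, \emph{Quantum Cuntz--Krieger algebras}, Trans. Amer. Math. Soc. Ser. B 9 (2022), 782--826; arXiv:2009.09466.

\bibitem{BHINW} M. Brannan, M. Hamidi, L. Ismert, B. Nelson and M. Wasilewski, \emph{Quantum edge correspondences and quantum Cuntz--Krieger algebras}, J. London Math. Soc. 107 (2023), 886--913; arXiv:2203.05454.

\bibitem{Ex} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems 23 (2003), 1733--1750.

\bibitem{Fa} N. Faro\ss, \emph{Quantum automorphism groups of hypergraphs}, arXiv:2405.09894.

\bibitem{Fu} M. Fulton, \emph{The quantum automorphism group and undirected trees}, PhD thesis, Virginia Tech, 2006.

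\bibitem{GH} D. Goswami and S. A. Hossain, \emph{Quantum symmetry in multigraphs (part I)}, arXiv:2302.08726.

\bibitem{JM} S. Joardar and A. Mandal, \emph{Quantum symmetry of graph $C^*$-algebras associated with connected graphs}, arXiv:1711.04253.

\bibitem{JS} S. Joardar and J. Sharma, \emph{Isometric actions of compact quantum groups on graph $C^*$-algebras}, arXiv:2409.19376.

\bibitem{KM} U. Karmakar and A. Mandal, \emph{Differences between quantum symmetries of graphs and graph $C^*$-algebras}, arXiv:2611.11417.

\bibitem{SW} S. Schmidt and M. Weber, \emph{Quantum symmetries of graph $C^*$-algebras}, Canad. Math. Bull. 61 (2018), 848--864; arXiv:1706.08833.

\bibitem{Wa} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. 195 (1998), 195--211.

\bibitem{Wo} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987), 613--665; and \emph{A remark on compact matrix quantum groups}, Lett. Math. Phys. 21 (1991), 35--39.

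\end{thebibliography}

\end{document}
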